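\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand\V{\mathcal V}
\newcommand\W{\mathcal W}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\K{\mathcal K}
\newcommand\sym{\mathcal S}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\hcat{\mathbf H_{\mathcal V}}
\newcommand\PP{\mathsf P}
\newcommand\QQ{\mathsf Q}
\newcommand\RR{\mathsf R}
\newcommand\opp{\mathrm{opp}}
\newcommand\HH{\mathrm{HH}}
\newcommand\Mot{\mathrm{Mot}}
\DeclareMathOperator\Hom{Hom}
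\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\id{id}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}

\title[The Heisenberg algebra of a noncommutative motive]{The Heisenberg algebra of a noncommutative motive\\ and additive invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gyenge and Logvinenko showed that the Hochschild homology of the symmetric powers of a smooth and proper DG category in characteristic zero is a Fock space, and described its Heisenberg action in three ways. We lift their theorem to rational noncommutative motives, and so to all rational additive invariants. The Fock space structure exists for every DG category over every commutative ring. Its $i$-th mode is an Adams twist of the motive of the category. We compute the twist for smooth projective varieties and show that in general it cannot be removed. We also disprove the conjecture that the Hochschild homology of the Heisenberg $2$-category is the Heisenberg algebra: it fails for every smooth and proper DG category with non-zero Hochschild homology.
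\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Heisenberg algebra $\underline H_{V,\chi}$ of a graded vector space $V$ with a bilinear form $\chi$ has generators $a_v(i)$, linear in $v\in V$ and indexed by the integers $i\neq0$. These supercommute, except that $[a_v(-i),a_w(i)]=i\langle v,w\rangle_\chi$ for $i>0$. Grojnowski \cite{Groj} and Nakajima \cite{Nak} found its Fock space in the cohomology of the Hilbert schemes of points on a surface. Segal \cite{Segal} and Wang \cite{Wang} found it in the equivariant topological $K$-theory of the powers of a space, and Krug \cite{Krug} gave an action by functors on the stacks $[X^n/S_n]$. For the symmetric powers $\sym^n\V=\V^{\otimes n}\rtimes S_n$ of a DG category, Gyenge and Logvinenko proved:

\begin{Theorem*}[{\cite[Theorem 1.1]{GL}}]
Let $\V$ be smooth and proper over an algebraically closed field of characteristic $0$, with Euler pairing $\chi$. Then $\bigoplus_n\HH_\bullet(\sym^n\V)$ is the Fock space of $\underline H_{\HH_\bullet(\V),\chi}$. The same action is obtained from the orbifold decomposition of Hochschild homology, from induction and restriction, and from the action of the Heisenberg $2$-category $\hcat$ of \cite{GKL}.
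\end{Theorem*}

The orbifold decomposition is due to Anno, Baranovsky and Logvinenko \cite{ABL}, and independently to Nordstr\"om \cite{Nord}. As $\hcat$ acts on the categories $\sym^n\V$ themselves, it is proposed in \cite[\S1]{GL} that the theorem should have an analogue for each additive invariant. The difficulty is that its proof rests on maps $\psi_i\colon\HH_\bullet(\V)\to\HH_\bullet(\sym^i\V)$ which are defined on Hochschild chains and do not come from functors.

In this paper we prove the theorem for the universal rational additive invariant $U$, whose target is the category $\Mot$ of noncommutative motives with $\Q$-coefficients. Our dictionary is:
\begin{align*}
\text{graded vector spaces}&\longrightarrow\text{the tensor category }\Mot,\\
\HH_\bullet(\sym^n\V)&\longrightarrow\text{the motive }U(\sym^n\V),\\
\text{the image of }\psi_i&\longrightarrow\text{the \emph{Adams motive} }\Psi^i\V.
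\end{align*}
To define $\Psi^i\V$, we let the class functions on $S_i$ act on $U(\sym^i\V)$ by tensoring with representations, and take the image of the indicator function of the long cycles.

The annihilation operators need a pairing. Let $b\colon\W\otimes\V\to\Perf k$ be any DG functor. For proper $\V$ the main example is $\W=\V^\opp$ and $b=\Hom$. For arbitrary $\V$ one can take for $\W$ the left $\V$-modules with perfect values. We construct from $b$ pairings $b_{S_i}$ of the symmetric powers, and write $\chi_i\colon\Psi^i\W\otimes\Psi^i\V\to\one$ for the restriction of $\frac1ib_{S_i}$. In formulas, letters $x,y$ stand for tensor factors, see \S\ref{sec:motives}.

\begin{Theorem}[see Theorems \ref{thm:decomp} and \ref{thm:three}, Propositions \ref{prop:additive} and \ref{prop:perfect}]\label{thm:main}
Let $\V$ be any small DG category over any commutative ring $k$. Induction gives an isomorphism of graded bialgebras in $\Mot$, natural in $\V$,
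\begin{equation}\label{eq:decomp}
\Sym\Bigl(\bigoplus_{i\geq1}\Psi^i\V\;t^i\Bigr)\xrightarrow{\ \sim\ }\bigoplus_{n\geq0}U(\sym^n\V)\;t^n.
\end{equation}
Each $\Psi^i$ is an additive invariant, $\Psi^1=U$, and $\Psi^i=0$ if $k$ is an $\mathbb F_p$-algebra and $p\mid i$.

For any pairing $b$, the following constructions give the same operators
\[
A(i)\colon\Psi^i\V\otimes U(\sym^n\V)\to U(\sym^{n+i}\V),\qquad
A(-i)\colon\Psi^i\W\otimes U(\sym^{n+i}\V)\to U(\sym^n\V).
\]
\begin{enumerate}
\item \underline{Orbifold decomposition operators}: under \eqref{eq:decomp}, $A_y(i)$ is multiplication by $y$, and $A_x(-i)$ is the derivation extending $i\chi_i(x,-)$.
\item \underline{Decategorified operators}, defined under the hypotheses of \cite{GL} with $b=\Hom$: map the Heisenberg algebra to the motive of $\hcat$ and apply the categorical action.
\item \underline{Induction-restriction operators}:
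\[
A_y(i)=\Ind_{S_i\times S_n}^{S_{n+i}}(y\otimes-),\qquad
A_x(-i)=\bigl(b_{S_i}(x,-)\otimes\id\bigr)\circ\Res^{S_{n+i}}_{S_i\times S_n}.
\]
\end{enumerate}
Operators of the same sign commute, and
\[
[A_x(-i),A_y(j)]=\delta_{i,j}\,i\,\chi_i(x,y),\qquad i,j>0.
\]
They make $\bigoplus_nU(\sym^n\V)$ the Fock space of the pairings $\chi_i$. If $\V$ is smooth and proper, $b=\Hom$, and $k$ contains a field, then all $\chi_i$ are perfect.
\end{Theorem}

Applying Hochschild homology recovers the theorem of \cite{GL}, see Example \ref{ex:hh}. One can equally apply rational algebraic or topological $K$-theory, or, if $k\supset\Q$, any variant of cyclic homology. No K\"unneth formula is needed. Some restriction on coefficients is unavoidable, since $\HH_\bullet(\sym^pk)$ is infinite-dimensional for a field $k$ of characteristic $p$.

For commutative varieties we compute the Adams motives and, in any finite-dimensional invariant, remove the twist for all their admissible subcategories. Write $r_i(\lambda)$ for the number of parts of size $i$ in a partition $\lambda$, $r(\lambda)=\sum r_i(\lambda)$, and $N_\lambda=\prod_iS_{r_i(\lambda)}$.

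\begin{Theorem}[see Theorem \ref{thm:varieties} and Corollary \ref{cor:geometric}]\label{thm:intro-geometric}
Let $k$ be a field and $i$ be invertible in $k$. For smooth projective $X$ there are isomorphisms $\Psi^i\Perf X\cong U(\Perf X)$, under which $\Psi^i$ multiplies correspondences of degree $j$ by $i^j$.

Let $\V$ be admissible in $\Perf X$, and let $E$ be an additive invariant with values in vector spaces over a field of characteristic $0$, finite-dimensional on the powers of $X$. Then
\begin{equation}\label{eq:geometric}
E(\sym^n\V)\cong\bigoplus_{\lambda}E\bigl(\V^{\otimes r(\lambda)}\bigr)_{N_\lambda},
\end{equation}
where $\lambda$ runs over the partitions of $n$ whose parts are invertible in $k$.
\end{Theorem}

The numerical Grothendieck groups of the $\sym^n\V$ can be larger than the expected Fock space, and \cite[Chapter 1]{GKL} asks for the surplus. Formula \eqref{eq:geometric} computes it rationally for these $\V$.

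The most direct generalisation of \cite{GL} would have $U(\V)$ in place of each $\Psi^i\V$. That statement is false:

\begin{Theorem}[see \S\ref{sec:necessary}]\label{thm:necessary}
\leavevmode
\begin{enumerate}
\item Let $k$ be an algebraically closed field of characteristic $0$ and $n\geq2$. There is no isomorphism $U(\sym^n\V)\cong\bigoplus_{\lambda\vdash n}\bigotimes_i\Sym^{r_i(\lambda)}U(\V)$ natural in smooth and proper $\V$.
\item There is a smooth and proper $\V$ over a commutative $\mathbb C$-algebra such that $U(\V)$ is not a direct summand of $U(\sym^2\V)$.
\end{enumerate}
\end{Theorem}

We do not decide whether $\Psi^i\V$ and $U(\V)$ are abstractly isomorphic for every smooth and proper $\V$ over a field.

Finally, we turn to $\hcat$ itself. Gyenge and Logvinenko construct an injective homomorphism
\[
\pi\colon\underline H_{\HH_\bullet(\V),\chi}\to\mathrm{AHH}_{\hcat}:=\bigoplus_{m\in\Z}\HH_\bullet\bigl(\Hom_{\hcat}(0,m)\bigr)
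\]
and conjecture that it is always surjective \cite[Conjecture 1.4 and \S6.2]{GL}.

\begin{Theorem}[see \S\ref{sec:conjecture}]\label{thm:conjecture}
Let $\V$ be smooth and proper over an algebraically closed field of characteristic $0$, with $\HH_\bullet(\V)\neq0$. Then $\pi$ is not surjective. In fact, there is a class in $\mathrm{AHH}_{\hcat}$ whose powers are linearly independent over the image of $\pi$.
\end{Theorem}

For $\V=k$ this class is the clockwise circle of Khovanov \cite{Kh}, and the failure is to be expected from \cite{CLLS}, where the trace of Khovanov's category is identified with a quotient of $W_{1+\infty}$. See \cite{RS} for Frobenius algebras. For general $\V$ we build the circle from the diagonal bimodule.

Our proof of \eqref{eq:decomp} follows the Hopf algebra approach of \cite{Zel,Segal,Wang}. Those works have characters or fixed loci at their disposal. We use only idempotents of the representation ring, as Vistoli \cite{Vis} and Tabuada and Van den Bergh \cite{TV} do for orbifolds. For $\V=\Perf X$ and $n!$ invertible in the field $k$, the decomposition of $U(\sym^n\V)$ is a case of \cite[Theorem 1.1]{TV}. The definition of $\Psi^i$ is modelled on Atiyah's description of the Adams operations \cite{At}, and our computation for varieties on Nori's approach to Riemann--Roch \cite{Nori}. Related results on tensor powers are the semiorthogonal decompositions of Koseki \cite{Kos} and the norms of localizing motives of Hilman and Ramzi \cite{HR}.

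\section{Preliminaries}

Unless stated otherwise, $k$ is a commutative ring. DG categories are small, and their $\Hom$-complexes are h-projective over $k$. The latter can always be arranged up to quasi-equivalence.

\subsection{Additive invariants and motives}\label{sec:motives}

A \emph{kernel} from $\A$ to $\B$ is a bimodule $M$ such that $M(a,-)$ is a perfect $\B$-module for all $a\in\A$. Kernels form a triangulated subcategory of the derived category of bimodules. Let $\mathrm{Hmo}_0$ have DG categories as objects, the Grothendieck groups of kernels as morphisms, and derived tensor product as composition.

An \emph{additive invariant} is a functor from DG categories to an additive category which inverts Morita equivalences and turns semiorthogonal decompositions into direct sums. By Tabuada's theorem \cite{Tab05,Tab15}, these are the same as additive functors on $\mathrm{Hmo}_0$.

Let $\Mot$ be the idempotent completion of $\mathrm{Hmo}_0\otimes\Q$, and $U(\A)$ the image of $\A$ in it. It is symmetric monoidal, with $U(\A)\otimes U(\B)=U(\A\otimes\B)$ and unit $\one=U(k)$. We call an additive invariant \emph{rational} if its target is $\Q$-linear and idempotent complete. It then extends to $\Mot$. If $\A$ is smooth and proper, the pairing $\Hom\colon U(\A^\opp)\otimes U(\A)\to\one$ is \emph{perfect}, that is, it is the evaluation of a duality \cite{Tab15}.

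We often write identities between morphisms in $\Mot$ as if its objects had elements. Letters then label tensor factors, and exchanging two letters means applying the symmetry. Coinvariants of finite groups, and so symmetric powers, exist in $\Mot$ as images of averaging idempotents.

\subsection{Group actions}

Let a finite group $G$ act on $\A$ by automorphisms. Modules over the semi-direct product $\A\rtimes G$ are $G$-equivariant $\A$-modules \cite[\S5.2]{GL}, and the representable ones are the $\Ind_1^Ga$ with $a\in\A$.

On equivariant modules we have the exact DG functors of induction, restriction, conjugation, and tensoring with a $\Z G$-lattice $\rho$. Each sends representables to finite sums of representables; for instance, $\Ind_1^G(a)\otimes\rho\cong\Ind_1^G(a)^{\oplus\operatorname{rk}\rho}$. So each is given by a kernel. Conjugation by an element of $G$ is isomorphic to the identity of $\A\rtimes G$.

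Let $R(G)$ be the Grothendieck ring of $\Z G$-lattices with respect to exact sequences, tensored with $\Q$. By Swan \cite{Swan}, taking characters identifies $R(G)$ with the $\Q$-span of the characters of $\Q G$-modules. For products of symmetric groups this is the ring of all $\Q$-valued class functions.

\begin{Lemma}\label{lem:mackey}
The ring $R(G)$ acts on $U(\A\rtimes G)$. For $H,K\leq G$, $\rho\in R(G)$ and $\tau\in R(H)$:
\begin{enumerate}
\item $\Res^G_H\circ\rho=\rho|_H\circ\Res^G_H$ and $\rho\circ\Ind_H^G=\Ind_H^G\circ\rho|_H$.
\item $\Ind_H^G\circ\tau\circ\Res^G_H$ is the action of the induced character $\Ind_H^G\tau$.
\item $\Res^G_K\Ind_H^G=\sum_{w\in K\backslash G/H}\Ind^K_{K\cap wHw^{-1}}\circ\, w\circ\Res^H_{H\cap w^{-1}Kw}$.
\item If $k$ is an $\mathbb F_p$-algebra and $\rho$ vanishes on the elements of order prime to $p$, then $\rho$ acts by zero.
\end{enumerate}
\end{Lemma}
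\begin{proof}
An exact sequence of lattices splits over $\Z$, so it gives an exact sequence of kernels. This defines the action. The usual isomorphisms behind the projection and Mackey formulas are natural for equivariant DG modules, which gives (1)--(3). In (4), the action factors through the rational Grothendieck ring of finite-dimensional $\mathbb F_pG$-modules, where a class is determined by its Brauer character.
\end{proof}

\subsection{Symmetric powers}

Set $\sym^n\V=\V^{\otimes n}\rtimes S_n$. Given a kernel from $\V$ to $\V'$, choose a semifree representative $M$. For $G\leq S_n$, the functor $-\otimes_{\V^{\otimes n}}M^{\otimes n}$ on $G$-equivariant modules is exact. It sends $\Ind_1^G(a_1\otimes\dots\otimes a_n)$ to the perfect module induced from $M(a_1,-)\otimes\dots\otimes M(a_n,-)$, so it is given by a kernel. For $G=S_n$ we denote this kernel by $\sym^nM$. The construction respects quasi-isomorphisms and composition of kernels. It commutes with induction, restriction, and the action of $R(G)$.

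\begin{Lemma}\label{lem:bialgebra}
Induction and restriction for $S_m\times S_n\leq S_{m+n}$ make $F(\V)=\bigoplus_nU(\sym^n\V)\,t^n$ a commutative and cocommutative graded bialgebra.
\end{Lemma}
Here and below a graded object is just a sequence of objects, and $t$ records the \emph{weight}.
\begin{proof}
Associativity and coassociativity are the transitivity of induction and restriction. Exchanging the two blocks is a conjugation in $S_{m+n}$, whence commutativity and cocommutativity. The double cosets of $S_a\times S_b$ and $S_m\times S_n$ are indexed by the $2\times2$ matrices of non-negative integers with row sums $a,b$ and column sums $m,n$. For these subgroups, Lemma \ref{lem:mackey}(3) says precisely that the coproduct is multiplicative.
\end{proof}

\section{Heisenberg algebra of a sequence of motives}\label{sec:heisenberg}

Fix objects $L_i^\pm\in\Mot$ and pairings $\chi_i\colon L_i^-\otimes L_i^+\to\one$ for $i\geq1$. We need their Heisenberg algebra only through its homomorphisms and actions.

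\begin{Definition}
A \emph{homomorphism from the Heisenberg algebra} of $(\chi_i)$ to a $\Z$-graded algebra $B$ in $\Mot$ is a family of morphisms $a(\pm i)\colon L_i^\pm\to B_{\pm i}$ such that for $i,j>0$
\begin{equation}\label{eq:relations}
[a_y(i),a_{y'}(j)]=0,\quad[a_x(-i),a_{x'}(-j)]=0,\quad[a_x(-i),a_y(j)]=\delta_{i,j}\,i\,\chi_i(x,y).
\end{equation}
An \emph{action} on a graded object $F$ is a family of morphisms $L_i^\pm\otimes F_n\to F_{n\pm i}$ satisfying the same relations.
\end{Definition}

\begin{Definition}
The \emph{Fock space} is $\Sym(\bigoplus_iL_i^+t^i)$, with $a_y(i)$ acting by multiplication and $a_x(-i)$ by the derivation which equals $i\chi_i(x,-)$ on $L_i^+$ and vanishes on the other generators.
\end{Definition}

This is an action. Indeed, the commutator of a derivation with multiplication by $y$ is multiplication by the derivative of $y$, and the commutator of two of our derivations is a derivation vanishing on all generators.

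Let $E$ be a lax symmetric monoidal additive invariant with values in $\Z$- or $\Z/2$-graded vector spaces over a field of characteristic $0$. Given an action on $F$, each class in $E(L_i^\pm)$ defines operators $E(F_n)\to E(L_i^\pm\otimes F_n)\to E(F_{n\pm i})$. These satisfy \eqref{eq:relations} with Koszul signs and with pairings valued in $E(k)$. If $E$ is monoidal, it sends the Fock space to the usual one, which is irreducible when the $\chi_i$ are perfect.

\section{Noncommutative orbifold decomposition for motives}

\subsection{Adams motives}

For $\lambda\vdash n$ let $e_\lambda\in R(S_n)$ be the indicator function of the permutations of cycle type $\lambda$. These are orthogonal idempotents with sum $1$.

\begin{Definition}
For $n\geq1$, the $n$-th \emph{Adams motive} of $\V$ is $\Psi^n\V:=e_{(n)}U(\sym^n\V)$.
\end{Definition}

Clearly $\Psi^1=U$. By Lemma \ref{lem:mackey}(4), $\Psi^n=0$ if $k$ is an $\mathbb F_p$-algebra and $p\mid n$. By Lemma \ref{lem:mackey}(1),
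\begin{equation}\label{eq:primitive}
\Res^{S_n}_{S_j\times S_{n-j}}\circ\, e_{(n)}=0\qquad\text{for }0<j<n.
\end{equation}
In other words, $\Psi^n\V$ is primitive in $F(\V)$.

\begin{Proposition}\label{prop:additive}
$\Psi^n$ extends to a $\Q$-linear endofunctor of $\Mot$.
\end{Proposition}
\begin{proof}
We must show that $M\mapsto[\sym^nM]\circ e_{(n)}$ is additive on triangles. Represent a triangle by an exact sequence $0\to M'\to M\to M''\to0$ of semifree bimodules which splits after forgetting the differentials. Filter $M^{\otimes n}$ by the number of factors in $M'$. The filtration is $S_n$-stable, with quotients induced from $M'^{\otimes j}\otimes M''^{\otimes(n-j)}$. By the projection formula,
\[
[\sym^nM]=\sum_{j=0}^n\Ind_{S_j\times S_{n-j}}^{S_n}\circ\bigl([\sym^jM']\otimes[\sym^{n-j}M'']\bigr)\circ\Res^{S_n}_{S_j\times S_{n-j}}.
\]
By \eqref{eq:primitive}, only $j=0$ and $j=n$ contribute on $\Psi^n\V$.
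\end{proof}

\begin{Theorem}\label{thm:decomp}
For each $\lambda\vdash n$, induction gives an isomorphism
\[
\bigotimes_i\Sym^{r_i(\lambda)}\Psi^i\V\xrightarrow{\ \sim\ }e_\lambda U(\sym^n\V).
\]
Together these form a natural isomorphism of bialgebras \eqref{eq:decomp}.
\end{Theorem}
\begin{proof}
Let $H=\prod_jS_{\lambda_j}$ be the Young subgroup, and let $f\in R(H)$ be the indicator function of the elements which are a long cycle on each block. Then $T:=fU(\V^{\otimes n}\rtimes H)=\bigotimes_j\Psi^{\lambda_j}\V$. Consider
\[
\mu=\Ind_H^{S_n}\circ f\colon T\to U(\sym^n\V),\qquad\nu=f\circ\Res^{S_n}_H\colon U(\sym^n\V)\to T.
\]
By Lemma \ref{lem:mackey}(1), $e_\lambda\mu=\mu$.

The support of $f$ is a single conjugacy class of $H$. An element of it has centraliser of order $\prod i^{r_i}$ in $H$ and of order $\prod i^{r_i}r_i!$ in $S_n$, where $r_i=r_i(\lambda)$. So $\Ind f=|N_\lambda|e_\lambda$, and Lemma \ref{lem:mackey}(2) gives $\mu\nu=|N_\lambda|e_\lambda$.

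Expand $\nu\mu$ by Lemma \ref{lem:mackey}(3). The term of $w$ vanishes unless $H\cap w^{-1}Hw$ meets the support of $f$. If it does, each orbit of $H$ on $\{1,\dots,n\}$ lies in an orbit of $w^{-1}Hw$. The two groups have equally many orbits, so $w$ permutes the blocks. Such double cosets are represented by the permutations of equal blocks which preserve the order inside each block. These form the group $N_\lambda$, and they act on $T$ by permuting its factors. Hence $\nu\mu=\sum_{w\in N_\lambda}w$.

Since $\mu w=\mu$ for $w\in N_\lambda$, the morphism $\mu$ induces an isomorphism $T_{N_\lambda}\to e_\lambda U(\sym^n\V)$. These isomorphisms are the components of the algebra map \eqref{eq:decomp}. It is a bialgebra map by Lemma \ref{lem:bialgebra} and \eqref{eq:primitive}. It is natural because $\sym^nM$ commutes with induction and with $R(S_n)$.
\end{proof}

\subsection{Pairings}

Let $b$ be a kernel from $\W\otimes\V$ to $k$, taken to be semifree. For $G\leq S_n$ and $G$-equivariant modules $x$ over $\W^{\otimes n}$ and $y$ over $\V^{\otimes n}$, set
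\[
b_G(x,y):=\bigl((x\otimes y)\otimes_{(\W\otimes\V)^{\otimes n}}b^{\otimes n}\bigr)\otimes^{\mathbf L}_{kG}k,
\]
with $G$ acting diagonally. On representables its value is $\bigoplus_{g\in G}b^{\otimes n}(g.w,v)$, which is perfect. So $b_G$ is a kernel. If $b=\Hom_\V$, then $b_G$ is the $\Hom$-pairing of $\V^{\otimes n}\rtimes G$. The definition, the projection formula and Shapiro's lemma give, for $H\leq G$,
\begin{gather}
b_G(\rho x,y)=b_G(x,\rho y),\label{eq:selfadjoint}\\
b_G(\Ind x,y)=b_H(x,\Res y),\qquad b_G(x,\Ind y)=b_H(\Res x,y).\label{eq:frobenius}
\end{gather}

\begin{Definition}
Let $\chi_i\colon\Psi^i\W\otimes\Psi^i\V\to\one$ be the restriction of $\frac1ib_{S_i}$.
\end{Definition}

Let $C\leq S_i$ be generated by a long cycle. The character $\Ind_C^{S_i}1$ takes at a long cycle the value $|N(C)/C|=\varphi(i)$, where $\varphi$ is Euler's function. So for any $S_i$-action, Lemma \ref{lem:mackey}(2) gives
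\begin{equation}\label{eq:cyclic}
\Ind_C^{S_i}\circ\Res_C^{S_i}\circ\, e_{(i)}=\varphi(i)\,e_{(i)}.
\end{equation}
This lets us bypass $\sym^i\V$, which need not be smooth in positive characteristic.

\begin{Proposition}\label{prop:perfect}
Let $\V$ be smooth and proper and $b=\Hom$. If $i$ is invertible in $k$, then $\chi_i$ is perfect. If $k$ contains a field, all $\chi_i$ are perfect.
\end{Proposition}
\begin{proof}
The category $\B=\V^{\otimes i}\rtimes C$ is proper. Averaging over $C$ makes its diagonal a summand of the perfect bimodule $\B\otimes_{\V^{\otimes i}}\B$, so it is smooth. Thus $b_C$ is perfect. Write its coevaluation as $y'\otimes x'\colon\one\to U(\B)\otimes U(\B^\opp)$, and put $e=e_{(i)}$. For $x$ in $\Psi^i\V^\opp$, \eqref{eq:selfadjoint}--\eqref{eq:cyclic} give
\[
b_{S_i}(x,e\Ind y')\,e\Ind x'=b_C(\Res x,y')\,e\Ind x'=e\Ind\Res x=\varphi(i)x.
\]
The same computation applies in the other variable. So $\frac{i}{\varphi(i)}\,e\Ind y'\otimes e\Ind x'$ is a coevaluation for $\chi_i$. If $k$ contains a field and $i$ is not invertible, both Adams motives vanish.
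\end{proof}

\section{Comparison of the Adams motives with the motive}

\subsection{Commutative varieties}

In this subsection $k$ is a field in which $i$ is invertible, and varieties are smooth and projective. We write $U(X)$ for $U(\Perf X)$, and $\psi^i$ for the usual Adams operation.

\begin{Lemma}\label{lem:point}
$\Psi^i\one\cong\one$.
\end{Lemma}
\begin{proof}
Let $L/k$ be a finite separable extension. Then $\Hom(U(L),\Psi^i\one)=e_{(i)}K_0(LS_i)_\Q$. Every field is a splitting field for $S_i$. So taking (Brauer) characters identifies $K_0(LS_i)_\Q$ with the class functions supported on the elements of order invertible in $k$, compatibly with field extension and with the $R(S_i)$-action. Thus $e_{(i)}K_0(LS_i)_\Q$ is the line spanned by the class with character $e_{(i)}$. For $L=k$ this class is a morphism $\one\to\Psi^i\one$, and it is bijective on $\Hom(U(L),-)$ for all $L$.

By \eqref{eq:cyclic}, $\Psi^i\one$ is a summand of $U(kC)$, and $kC$ is a product of such fields $L$. The Yoneda lemma completes the proof.
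\end{proof}

For $G\leq S_i$, the derived category of $(\Perf X)^{\otimes i}\rtimes G$ is that of $G$-equivariant quasi-coherent sheaves on $X^i$. Pullback along the diagonal $\Delta\colon X\to X^i$ commutes with induction, restriction and $R(G)$. So it gives a kernel from $\sym^i\Perf X$ to $\Perf X\otimes kS_i$, and a morphism
\[
\delta_X\colon\Psi^iU(X)\to U(X)\otimes\Psi^i\one\cong U(X).
\]
By the Grothendieck--Riemann--Roch theorem, $K\mapsto\ch(K)\td(X)$ defines isomorphisms
\[
\Hom(U(X),U(Y))=K_0(X\times Y)_\Q\cong\bigoplus_j\mathrm{CH}^{\dim X+j}(X\times Y)_\Q
\]
compatible with composition. The $j$-th summand consists of the correspondences of \emph{degree} $j$. For disconnected $X$ we work componentwise.

\begin{Theorem}\label{thm:varieties}
The $\delta_X$ are isomorphisms. Under them, $\Psi^i$ fixes pullbacks, sends $a\otimes-$ to $\psi^i(a)\otimes-$ for $a\in K_0(X)$, and multiplies correspondences of degree $j$ by $i^j$.
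\end{Theorem}
\begin{proof}
Let $f=e_{(i)}|_C$, the indicator function of the generators of $C$. We use the following case of \cite[Theorem 1.1]{TV}: if $C$ acts on a smooth variety $Z$, then pullback is an isomorphism
\begin{equation}\label{eq:concentration}
fU([Z/C])\to fU([Z^C/C]).
\end{equation}
By \eqref{eq:cyclic}, $\delta_X$ is a retract of this isomorphism for $Z=X^i$. So it is an isomorphism. For the same reason, we may compute $\Psi^i$ on morphisms in the $f$-parts for the group $C$.

Pullbacks commute with restriction to the diagonal. For a line bundle $L$, the restriction of $L^{\boxtimes i}$ is $L^i$ with trivial action, so $\Psi^i(L\otimes-)=L^i\otimes-$. Pullback to a flag bundle is a split monomorphism in $\Mot$. The splitting principle and Proposition \ref{prop:additive} therefore give the claim for all $a$.

Next let $q\colon X\times Y\to Y$ be the projection. By base change, $\Psi^i(q_*)$ is obtained by inverting the isomorphism \eqref{eq:concentration} for $Z=X^i\times Y$, which we again denote by $\Delta^*$, and then pushing forward to $Y$. The kernel of $\Delta^*\Delta_*$ has as cohomology sheaves the exterior powers of the conormal bundle $\Omega_X\otimes\sigma$, where $\sigma$ is the reduced regular representation of $C$. So $\Delta^*\Delta_*$ is multiplication by $\lambda_{-1}(\Omega_X\otimes\sigma)$. For a line bundle $L$,
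\[
f\lambda_{-1}(L\otimes\sigma)=f\prod_{\zeta^i=1,\ \zeta\neq1}(1-\zeta L)=f\,(1+L+\dots+L^{i-1}).
\]
Hence $f\lambda_{-1}(\Omega_X\otimes\sigma)=f\theta$ for a class $\theta\in K_0(X)_\Q$ with
\[
\ch\theta=\prod_x\frac{1-e^{-ix}}{1-e^{-x}}=i^{\dim X}\frac{\td(X)}{\psi^i\td(X)}.
\]
Here $x$ runs over the Chern roots of the tangent bundle, and $\psi^i$ acts on $\mathrm{CH}^m$ by $i^m$. The class $\theta$ is invertible, so $(\Delta^*)^{-1}=\Delta_*\circ\theta^{-1}$ and $\Psi^i(q_*)=q_*(\theta^{-1}\otimes-)$.

A kernel $K$ on $X\times Y$ acts by pullback, multiplication by $K$, and $q_*$. Thus $\Psi^i(K)=\psi^i(K)\theta^{-1}$, and
\[
\ch(\Psi^iK)\td(X)=i^{-\dim X}\psi^i\bigl(\ch(K)\td(X)\bigr).\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:geometric}
Let $U(\V)$ be a summand of $U(X)$. Let $E$ be an additive functor from summands of motives of varieties to vector spaces over a field of characteristic $0$, with all $E(X^m)$ finite-dimensional. Then \eqref{eq:geometric} holds.
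\end{Corollary}
\begin{proof}
Let $u=\sum u_j$ be the idempotent defining $U(\V)$, with $u_j$ of degree $j$. Degrees add under composition, so $u(s)=\sum s^ju_j$ is an idempotent for every $s\in\Q^\times$. By Theorem \ref{thm:varieties}, $\Psi^i\V$ is isomorphic to the image of $u(i)$.

Let the parts of $\lambda\vdash n$ be invertible in $k$; the other summands in Theorem \ref{thm:decomp} vanish. Consider the idempotents
\[
P(s_1,\dots,s_n)=\frac1{|N_\lambda|}\sum_{w\in N_\lambda}w\circ\bigotimes_iu(s_i)^{\otimes r_i(\lambda)}
\]
of $U(X^{r(\lambda)})$. The trace of $E(P)$ is a Laurent polynomial in the $s_i$. It equals the rank of $E(P)$, so it takes finitely many values and is constant. At $s_i=i$ the image of $P$ is $e_\lambda U(\sym^n\V)$, and at $s_i=1$ it is $U(\V^{\otimes r(\lambda)})_{N_\lambda}$.
\end{proof}

\begin{Example}
Let $\V$ be admissible in $\Perf X$, and let $E$ be symmetric monoidal on summands of motives of varieties, with values in graded vector spaces. The proof above, applied in each degree, gives $E(\Psi^i\V)\cong E(\V)$. By Proposition \ref{prop:perfect}, the dual isomorphism identifies $E(\chi_i)$ with the Euler pairing $E(\V^\opp)\otimes E(\V)\to E(k)$. So $\bigoplus_nE(\sym^n\V)$ is the Fock space of this one pairing, with modes the integers invertible in $k$. For $k=\mathbb C$ this applies to rational topological $K$-theory \cite{Blanc}, and gives a version of the theorem of Segal and Wang for admissible subcategories.
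\end{Example}

\subsection{Necessity of the twist}\label{sec:necessary}

\begin{proof}[Proof of Theorem \ref{thm:necessary}(1)]
Suppose there is an isomorphism natural for DG functors. Every kernel is a zigzag of DG functors $\V\to\Perf\V'\leftarrow\V'$ whose second arrow is a Morita equivalence, so the isomorphism is natural for kernels. By Proposition \ref{prop:additive} and Theorem \ref{thm:decomp}, the kernel $\id\oplus\id$ acts on the $\lambda$-summand of either side by $2^{r(\lambda)}$. Taking the eigenvalue $2$, we get a natural isomorphism $U(\V)\to\Psi^n\V$. For a variety $X$, compose it with $\delta_X$ to get $\Theta_X\in K_0(X\times X)_\Q$. After rescaling, $\Theta_{\mathrm{pt}}=1$.

Let $X$ be an elliptic curve with a point of infinite order, and let $x\in X(k)$. Apply naturality and Theorem \ref{thm:varieties} to the functor of restriction to $x$, and to the functor $k\to\Perf X$ defined by $\mathcal O_x$. We get
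\[
\Theta_X|_{X\times x}=[\mathcal O_x],\qquad\Theta_X|_{x\times X}=\psi^n[\mathcal O_x]=n[\mathcal O_x].
\]
So $D=c_1(\Theta_X)-[\Delta]\in\operatorname{Pic}(X\times X)_\Q$ restricts to $0$ on each $X\times x$, and to $(n-1)[x]$ on $x\times X$.

Represent a positive multiple of $D$ by a line bundle $L$. The morphism $X\to\operatorname{Pic}^0(X)$, $x\mapsto L|_{X\times x}$, takes only torsion values. It is therefore not surjective, and so it is constant. Replacing $L$ by a power, we may assume it is zero. By the seesaw theorem, $L$ is pulled back from the second factor. Hence $(n-1)[x]\in\operatorname{Pic}(X)_\Q$ does not depend on $x$. This contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}(2)]
There is a normal affine complex surface $\operatorname{Spec}k$ with a class $\alpha\in H^2_{\text{\'et}}(\operatorname{Spec}k,\mathbb G_m)$ of infinite order: take an affine neighbourhood of the singular point in Mumford's example \cite[Remarque 1.11(b)]{Groth}. By To\"en \cite{Toen}, $\alpha$ is the class of a derived Azumaya algebra $\V$. This is a smooth and proper DG algebra, \'etale locally Morita equivalent to $k$, whose perfect modules are the $\alpha$-twisted perfect complexes.

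The determinant of an $\alpha$-twisted perfect complex of rank $r$ trivialises $r\alpha$, so $r=0$. The same holds over any finite \'etale cover, because by the transfer $\alpha$ keeps infinite order on each of its components.

Kernels from $\V$ to $\sym^2\V$ are the perfect modules over $\B=\V^\opp\otimes\sym^2\V$. Consider the restriction functor
\[
\Perf\B\to\Perf(\V^\opp\otimes\V\otimes\V)\simeq\Perf\V.
\]
\'Etale locally, $\B$ is Morita equivalent to $kS_2=k\times k$, and this functor is $(M_1,M_2)\mapsto M_1\oplus M_2$. The two factors define an \'etale double cover $Z$ of $\operatorname{Spec}k$. Over $Z$, the category $\Perf\B_Z$ is a product of two categories. Each maps to $\Perf\V_Z$ by a functor which is locally, hence globally, an equivalence. So both components of any kernel have rank $0$.

At a complex point of $Z$ these two ranks determine the class of the kernel in $K_0(\mathbb CS_2)$. Thus every morphism $U(\V)\to U(\sym^2\V)$ vanishes after base change to that point, while the identity of $U(\V)$ does not.
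\end{proof}

\section{Decategorification of the Heisenberg $2$-category}

In this section $k$ is an algebraically closed field of characteristic $0$, $\V$ is smooth and proper, and $b=\Hom$. Following \cite{GKL}, we replace $\V$ by its DG category of h-projective perfect modules.

\subsection{The motivic decategorification map}\label{sec:decat}

The objects of $\hcat$ are the integers, and $\hcat(m):=\Hom_{\hcat}(n,n+m)$ does not depend on $n$. Composition makes $U(\hcat):=\bigoplus_mU(\hcat(m))\,t^m$ a graded algebra in $\Mot$. The categorical action $\Phi$ of \cite{GKL} makes $F(\V)$ a module over it. We use three known facts.

\begin{itemize}
\item[(G1)] There are monoidal functors $\Xi_\PP\colon\sym^m\V\to\hcat(m)$ and $\Xi_\QQ\colon\sym^m\V^\opp\to\hcat(-m)$, taking the induction product to composition \cite[\S6.1]{GKL}.
\item[(G2)] The functor $(x,y)\mapsto\Xi_\QQ(x)\Xi_\PP(y)$ on $\sym^i\V^\opp\otimes\sym^j\V$ is homotopy equivalent to a direct sum over $0\leq l\leq\min(i,j)$. The $l$-th summand restricts $x$ to $S_{i-l}\times S_l$ and $y$ to $S_l\times S_{j-l}$, contracts the two middle factors by $b_{S_l}$, and applies $\Xi_\PP(-)\Xi_\QQ(-)$ to the remaining two \cite[\S6.5]{GL}.
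\item[(G3)] Naturally in $y$, the functor $\Phi\Xi_\PP(y)$ is $\Ind(y\otimes-)$, and $\Phi\Xi_\QQ(y)$ is its right adjoint \cite[Lemma 8.4]{GKL}, \cite[\S7]{GL}.
\end{itemize}

\begin{Proposition}\label{prop:pi}
The restrictions of $\Xi_\PP$ to $\Psi^i\V$ and of $\Xi_\QQ$ to $\Psi^i\V^\opp$ define a homomorphism from the Heisenberg algebra of $(\chi_i)$ to $U(\hcat)$.
\end{Proposition}
\begin{proof}
By (G1), $\Xi_\PP$ and $\Xi_\QQ$ are algebra maps from the commutative algebras $F(\V)$ and $F(\V^\opp)$. This gives the first two relations in \eqref{eq:relations}. Restrict (G2) to $\Psi^i\V^\opp\otimes\Psi^j\V$. By \eqref{eq:primitive}, the $l$-th term vanishes unless $l=0$ or $l=i=j$. These two terms are $\Xi_\PP(y)\Xi_\QQ(x)$ and $b_{S_i}(x,y)=i\chi_i(x,y)$.
\end{proof}

\subsection{Non-surjectivity of $\pi$}\label{sec:conjecture}

Let $S$ be the homotopy Serre functor of $\V$, with trace $\mathrm{Tr}\colon\V(a,Sa)\to k$. For $n\geq1$ write $I$ and $J$ for induction and restriction between $\V\otimes\sym^{n-1}\V$ and $\sym^n\V$. They are biadjoint. Let $\varepsilon\colon IJ\to\id$ be the counit of $I\dashv J$. The counit $c\colon JI\to\id$ of $J\dashv I$ is the projection to the trivial coset, and its unit $\eta\colon\id\to IJ$ is $m\mapsto\sum_{g\in S_n/S_{n-1}}g\otimes g^{-1}m$. Thus
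\begin{equation}\label{eq:index}
\varepsilon\eta=n.
\end{equation}

We recall part of the construction of $\hcat$ and $\Phi$ from \cite[Chapters 5 and 7]{GKL}.
\begin{itemize}
\item[(H1)] The categories $\hcat(m)$ are perfect hulls. They contain $1$-morphisms $\PP_a,\QQ_a,\RR_a$, DG functorial in $a\in\V$, contravariantly for $\QQ_a$. There is a natural homotopy equivalence $\star\colon\PP_{Sa}\to\RR_a$. Caps and cups decorated by morphisms of $\V$ give maps of $\V$-bimodules
\[
\mathrm{cap}\colon\V(a',a)\to\Hom(\PP_{a'}\QQ_a,\id),\qquad\mathrm{cup}\colon\V(a,a')\to\Hom(\id,\RR_{a'}\QQ_a).
\]
\item[(H2)] $\Phi$ sends $\PP_a$ to $I\circ(a\otimes-)$, $\QQ_a$ to $\V(a,-)\circ J$, and $\RR_a$ to the right adjoint of the latter. It sends the cap to the counit of $\PP_a\dashv\QQ_a$ and the cup to the unit of $\QQ_a\dashv\RR_a$. It sends $\star$ to the adjoint of
\[
\QQ_a\PP_{Sa}\xrightarrow{\ c\ }\V(a,Sa)\otimes\id\xrightarrow{\ \mathrm{Tr}\ }\id.
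\]
\end{itemize}

\begin{Proposition}\label{prop:circle}
The identity $1$-morphism of $\hcat(0)$ has a closed degree $0$ endomorphism $z$ which acts on $\sym^n\V$, up to homotopy, as multiplication by $n$ for all $n\geq0$.
\end{Proposition}
\begin{proof}
All $\Hom$-complexes below are derived, and all module maps lie in derived categories. Identify $\K=\Perf(\V\otimes\V^\opp)$ with the category of perfect $\V$-bimodules, so that $(a',a)$ is the functor $\V(a,-)\otimes a'$. As $\V$ is smooth, $\K$ contains the diagonal $\Delta$. The functor $(a',a)\mapsto\PP_{a'}\QQ_a$ extends to a quasi-functor $T\colon\K\to\hcat(0)$. On $\sym^n\V$ we have $\Phi T(M)\cong I(M\otimes\id)J$ naturally in $M$, since by (H2) this holds for representable $M$.

We have $\K((a',a),\Delta)\cong\V(a',a)$, and a $\K$-module is determined by its restriction to $\V\otimes\V^\opp$. So $\mathrm{cap}$ is a map of $\K$-modules $\K(-,\Delta)\to\Hom(T(-),\id)$. By the Yoneda lemma, it has the form $g\mapsto\tilde\varepsilon\circ T(g)$ for a unique homotopy class $\tilde\varepsilon\colon T(\Delta)\to\id$.

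Serre duality says that $\V(a',-)$ is left adjoint to $-\otimes Sa'$, with counit $\mathrm{Tr}$. This gives an isomorphism of bimodules $\K(\Delta,(Sa',a))\cong\V(a,a')$. As $S$ is a quasi-equivalence, $\star^{-1}\circ\mathrm{cup}$ is therefore a map of left $\K$-modules $\K(\Delta,-)\to\Hom(\id,T(-))$. It has the form $g\mapsto T(g)\circ\tilde\eta$ for a unique class $\tilde\eta\colon\id\to T(\Delta)$. Set $z=\tilde\varepsilon\tilde\eta$.

Now apply $\Phi$ in weight $n\geq1$. The adjunction $\PP_a\dashv\QQ_a$ is the composite of $I\dashv J$ and $-\otimes a\dashv\V(a,-)$. So $\Phi(\mathrm{cap})$ is $g\mapsto\varepsilon\circ IgJ$, and uniqueness in the Yoneda lemma gives $\Phi(\tilde\varepsilon)=\varepsilon$.

We claim that $\Phi(\star^{-1}\circ\mathrm{cup})$ is $g\mapsto IgJ\circ\eta$. Compose both maps with the quasi-isomorphism of bimodules
\[
\Hom(\id,\PP_{Sa'}\QQ_a)\to\Hom(\QQ_{a'},\QQ_a)
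\]
given by the counit $\mathrm{Tr}\circ c$. Both become the map $\V(a,a')\to\Hom(\QQ_{a'},\QQ_a)$ expressing the functoriality of $\QQ$. For the first this follows from (H2) and the triangle identity for $\QQ_{a'}\dashv\RR_{a'}$. For the second it follows from the triangle identity for $c$ and $\eta$. That identity does not involve $a$ or $a'$, so we get an equality of bimodule maps. This proves the claim, and so $\Phi(\tilde\eta)=\eta$.

By \eqref{eq:index}, $\Phi(z)=n$. On $\sym^0\V$ every $\QQ_a$ vanishes, hence so do $T(\Delta)$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjecture}]
By Proposition \ref{prop:circle}, $\Phi$ sends the class $[z]\in\HH_0(\hcat(0))$ to $n$ times the Euler class of the identity functor of $\sym^n\V$. So $[z]$ acts on $\HH_\bullet(\sym^n\V)$ by $n$. By \cite[Theorem 1.1]{GL}, the image of $\pi$ acts on $\bigoplus_n\HH_\bullet(\sym^n\V)$ by the Fock representation. This representation is faithful, as the Euler pairing is non-degenerate.

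Suppose $\sum_j\pi(h_j)[z]^j=0$. We may assume all $h_j$ have the same Hochschild degree. Fix a homogeneous $0\neq\alpha\in\HH_\bullet(\V)$ and any $v\in\HH_\bullet(\sym^m\V)$. The $h_j$ involve finitely many modes, so they supercommute with $a_\alpha(i)$ for all large $i$. Applying the relation to $a_\alpha(i)v$ gives
\[
a_\alpha(i)\sum_j(m+i)^jh_jv=0.
\]
The operator $a_\alpha(i)$ is injective in weights less than $i$. Hence $\sum_j(m+i)^jh_jv=0$ for all large $i$, and so every $h_jv$ is zero. As $v$ was arbitrary, all $h_j$ vanish.
\end{proof}

\section{Heisenberg algebra and the motives of symmetric quotient stacks}

Let $k$, $\V$ and $b$ be arbitrary again. The orbifold decomposition operators and the induction-restriction operators were defined in Theorem \ref{thm:main}. In the setting of \S\ref{sec:decat}, the \emph{decategorified operators} are given by the homomorphism of Proposition \ref{prop:pi} followed by the action of $U(\hcat)$ on $F(\V)$.

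\begin{Theorem}\label{thm:three}
The induction-restriction operators equal the orbifold decomposition operators, and equal the decategorified operators when these are defined. They satisfy \eqref{eq:relations}, and \eqref{eq:decomp} identifies $F(\V)$ with the Fock space of $(\chi_i)$.
\end{Theorem}
\begin{proof}
The last assertion holds for the orbifold decomposition operators by Theorem \ref{thm:decomp} and \S\ref{sec:heisenberg}. It remains to compare the definitions.

\smallskip
\underline{Orbifold decomposition operators $=$ Induction-restriction operators}:

The creation operators agree because \eqref{eq:decomp} is an algebra map. For $x$ in $\Psi^i\W$, let $\ell_x$ be the form on $F(\V)$ which equals $b_{S_i}(x,-)$ in weight $i$ and vanishes in other weights. By \eqref{eq:selfadjoint}, it vanishes on $e_\lambda U(\sym^i\V)$ for $\lambda\neq(i)$. By Theorem \ref{thm:decomp}, it therefore kills the unit and all products of two factors of positive weight. Writing $\epsilon$ for the counit, this means
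\[
\ell_x(yy')=\ell_x(y)\epsilon(y')+\epsilon(y)\ell_x(y').
\]
The induction-restriction operator $A_x(-i)$ is the coproduct followed by $\ell_x\otimes\id$. The coproduct is multiplicative by Lemma \ref{lem:bialgebra}, so $A_x(-i)$ is a derivation. For $y$ in $\Psi^j\V$, \eqref{eq:primitive} gives $A_x(-i)y=\ell_x(y)=\delta_{i,j}\,i\chi_i(x,y)$. So the two derivations agree on generators.

\smallskip
\underline{Decategorified operators $=$ Induction-restriction operators}:

By (G3), $\Phi\Xi_\PP(y)=\Ind(y\otimes-)$ and $\Phi\Xi_\QQ(x)=\bigl(\Hom_{\sym^i\V}(x,-)\otimes\id\bigr)\circ\Res$, naturally in $x$ and $y$. These are thus isomorphisms of kernels. Since $\Hom_{\sym^i\V}=b_{S_i}$, restricting them to the Adams motives gives the claim.
\end{proof}

\begin{Example}\label{ex:hh}
Assume the hypotheses of \cite{GL} and apply $\HH_\bullet$. In characteristic $0$ the primitive elements of a symmetric algebra are its generators. So by Theorem \ref{thm:decomp}, $\HH_\bullet(\Psi^i\V)$ is the space of primitive elements of weight $i$. By \cite[Theorem 5.1]{ABL}, the orbifold decomposition of Hochschild homology respects induction and restriction, so this space is the image of $\psi_i$.

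It is computed in \cite[\S6.5]{GL} that $b_{S_i}(\psi_i\alpha,\psi_i\beta)=i\langle\alpha,\beta\rangle_\chi$. Hence each $\chi_i$ becomes the Euler pairing, and Theorem \ref{thm:three} becomes \cite[Theorem 1.1]{GL}. Here the contractions in the annihilation operators (1) and (3) of that theorem are to be multiplied by $i$, as its Heisenberg relation requires.
\end{Example}

\begin{thebibliography}{99}

\bibitem{ABL} R.~Anno, V.~Baranovsky, and T.~Logvinenko, \emph{The Hochschild homology of a noncommutative symmetric quotient stack}, arXiv:2512.25039.

\bibitem{At} M.~Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford \textbf{17} (1966), 165--193.

\bibitem{Blanc} A.~Blanc, \emph{Topological $K$-theory of complex noncommutative spaces}, Compos. Math. \textbf{152} (2016), 489--555.

\bibitem{CLLS} S.~Cautis, A.~Lauda, A.~Licata, and J.~Sussan, \emph{$W$-algebras from Heisenberg categories}, arXiv:1501.00589.

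\bibitem{Groj} I.~Grojnowski, \emph{Instantons and affine algebras I. The Hilbert scheme and vertex operators}, Math. Res. Lett. \textbf{3} (1996), 275--291.

\bibitem{Groth} A.~Grothendieck, \emph{Le groupe de Brauer II}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, pp.~67--87.

\bibitem{GKL} \'A.~Gyenge, C.~Koppensteiner, and T.~Logvinenko, \emph{The Heisenberg category of a category}, Mem. Amer. Math. Soc. \textbf{320} (2026), no.~1633, arXiv:2105.13334.

\bibitem{GL} \'A.~Gyenge and T.~Logvinenko, \emph{The Heisenberg algebra of a vector space and Hochschild homology}, arXiv:2511.03649.

\bibitem{HR} K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic $K$-theory}, arXiv:2603.15873.

\bibitem{Kh} M.~Khovanov, \emph{Heisenberg algebra and a graphical calculus}, Fund. Math. \textbf{225} (2014), 169--210.

\bibitem{Kos} N.~Koseki, \emph{Symmetric products of dg categories and semi-orthogonal decompositions}, preprint, 2022.

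\bibitem{Krug} A.~Krug, \emph{Symmetric quotient stacks and Heisenberg actions}, Math. Z. \textbf{288} (2018), 11--22.

\bibitem{Nak} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. \textbf{145} (1997), 379--388.

\bibitem{Nord} V.~Nordstr\"om, \emph{A decomposition theorem for the Hochschild homology of symmetric powers of a dg category}, arXiv:2511.03269.

\bibitem{Nori} M.~Nori, \emph{The Hirzebruch--Riemann--Roch theorem}, Michigan Math. J. \textbf{48} (2000), 473--482.

\bibitem{RS} M.~Reeks and A.~Savage, \emph{Frobenius $W$-algebras and traces of Frobenius Heisenberg categories}, arXiv:2007.02732.

\bibitem{Segal} G.~Segal, \emph{Equivariant $K$-theory and symmetric products}, preprint, 1996.

\bibitem{Swan} R.~Swan, \emph{The Grothendieck ring of a finite group}, Topology \textbf{2} (1963), 85--110.

\bibitem{Tab05} G.~Tabuada, \emph{Invariants additifs de dg-cat\'egories}, Int. Math. Res. Not. (2005), no.~53, 3309--3339.

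\bibitem{Tab15} G.~Tabuada, \emph{Noncommutative motives}, University Lecture Series, vol.~63, Amer. Math. Soc., 2015.

\bibitem{TV} G.~Tabuada and M.~Van den Bergh, \emph{Additive invariants of orbifolds}, Geom. Topol. \textbf{22} (2018), arXiv:1612.03162.

\bibitem{Toen} B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.

\bibitem{Vis} A.~Vistoli, \emph{Higher equivariant $K$-theory for finite group actions}, Duke Math. J. \textbf{63} (1991), 399--419.

\bibitem{Wang} W.~Wang, \emph{Equivariant $K$-theory, wreath products, and Heisenberg algebra}, Duke Math. J. \textbf{103} (2000), 1--23.

\bibitem{Zel} A.~Zelevinsky, \emph{Representations of finite classical groups. A Hopf algebra approach}, Lecture Notes in Math., vol.~869, Springer, 1981.

\end{thebibliography}

\end{document}
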